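\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\nxt}{{\bigcirc}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\Ur}{\mathbin{\mathsf{U}^{r}}}
\newcommand{\CQ}{\mathcal{CQ}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\pr}[1]{\mathit{#1}}
\newcommand{\cc}[1]{\textsc{#1}}
\newcommand{\AX}{\mathsf{AX}}
\newcommand{\EX}{\mathsf{EX}}
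\newcommand{\cmp}{\mathrm{cmp}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\prt}{\mathrm{par}}

\title{Reverse Engineering of Queries over Temporal Relational Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Query-by-example asks whether some query returns all of the given positive
examples and none of the negative ones. We determine its complexity for temporal
relational databases and conjunctive queries in which existential quantifiers and
future-time LTL operators nest freely. With the strict `until', the problem is
\cc{coN2ExpTime}-complete, and \cc{coN3ExpTime}-complete under Horn temporal
ontologies. With `next' and the usual reflexive `until', which together are more
expressive, it is only \cc{coNExpTime}-complete, as for non-temporal conjunctive
queries. The propositional version of the latter problem is in \cc{P}, and its
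most specific solution is computable in polynomial time. Over branching time,
query-by-example is undecidable even without an ontology.
\end{abstract}

\section{Introduction}

Constructing a query from labelled examples is a basic task in databases and
knowledge representation. The decision problem behind it is called
\emph{query-by-example} (QBE), \emph{separability} or \emph{fitting}:
\begin{description}
\item[Given:] finite sets $E^+$ and $E^-$ of data instances with distinguished
tuples, and a possibly empty ontology $\TO$.
\item[Problem:] is there a query in a fixed language $\Q$ that, under $\TO$,
returns every tuple from $E^+$ and no tuple from $E^-$?
\end{description}
For conjunctive queries (CQs) without ontologies, QBE amounts to the
non-existence of a homomorphism from the product of the positive examples to a
negative one, and it is \cc{coNExpTime}-complete \cite{Willard,CD}.

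Fortin et al.~\cite{F23} took QBE to timestamped data. Their queries are built
from propositional atoms with $\land$ and the operators $\nxt$ (next), $\Diamond$
(eventually) and $\U$ (until) of linear temporal logic LTL, under the strict
semantics. They close by proposing to study QBE, with and without ontologies,
over temporal databases that have a relational component. We solve this problem
for CQs with these operators and Horn temporal ontologies. The main difficulty is
the interaction between $\exists$ and $\U$.

\begin{example}
Let $F(x,y)$ say that pump $x$ feeds unit $y$, let $H(y)$ say that $y$ is hot, and
let $S(x)$ say that $x$ stops. The last argument of a fact is its timestamp. Take
\begin{align*}
\D_1&=\{F(a,b,1),H(b,1),S(a,2)\},\\
\D_2&=\{F(a,b,1),H(b,1),F(a,c,2),H(c,2),S(a,3)\},\\
\D_3&=\{F(a,b,1),H(b,1),S(a,3)\}.
\end{align*}
At time $0$, the query $\big(\exists y\,(F(x,y)\land H(y))\big)\U S(x)$ returns $a$
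over $\D_1$ and $\D_2$, but not over $\D_3$. The quantifier cannot be moved to the
front because the hot unit in $\D_2$ changes over time. \hfill$\dashv$
\end{example}

So $\U$ acts as a universal quantifier that alternates with $\exists$. Each
nesting of $\U$ may compare several moments of one example, and the product of the
positive examples no longer decides separability. As the number of variables is
unbounded, even decidability is not obvious.

We consider three languages, in increasing order of expressive power:
$\CQ[\nxt,\Diamond]$; $\CQ[\U]$, with the strict until of \cite{F23}; and
$\CQ[\nxt,\Ur]$, with the reflexive until $\Ur$ that is customary in verification.
Table~\ref{tab} gives our results for them.

\begin{table}[h]
\centering\small
\begin{tabular}{lcccc}
\toprule
&\multicolumn{2}{c}{propositional}&\multicolumn{2}{c}{relational}\\
&no ontology&Horn ontology&no ontology&Horn ontology\\
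\midrule
$\CQ[\nxt,\Diamond]$&\cc{NP}$^\dagger$&\cc{PSpace}$^\dagger$&\cc{coNExpTime}&\cc{coNExpTime}\\
$\CQ[\U]$&in \cc{PSpace}$^\dagger$&in \cc{2ExpTime}$^\dagger$&\cc{coN2ExpTime}&\cc{coN3ExpTime}\\
$\CQ[\nxt,\Ur]$&in \cc{P}&\cc{PSpace}&\cc{coNExpTime}&\cc{coNExpTime}\\
\bottomrule
\end{tabular}
\caption{Combined complexity of QBE. Entries without `in' are completeness
results. Those marked $\dagger$ are from \cite{F23}.}\label{tab}
\end{table}

The largest language turns out to be easy. We give an explicit separability
criterion for $\CQ[\nxt,\Ur]$ (Theorem~\ref{thm:crit}) and construct a least
general generalisation of any finite set of examples (Theorem~\ref{thm:lgg}). In
the propositional case both take polynomial time, however many examples there
are. By contrast, QBE is \cc{NP}-hard for the $\nxt\Diamond$-queries, path queries
and simple $\U$-queries of \cite{F23}.

The strict until is much harder (Theorem~\ref{thm:strict}). The lower bounds need
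only two positive examples, one negative example and a fixed signature. A
\emph{fixed} ontology already adds an exponential, whereas fixed Horn ontologies
do not affect the propositional bounds of \cite{F23}. Decidability under
ontologies rests on Theorem~\ref{thm:crit}, since on the periodic part of a model
the two untils define each other.

Finally, linearity of time is essential. For CQs with the operator `at all next
moments' over finite branching data, QBE is undecidable with one fixed positive
example and one negative example (Theorem~\ref{thm:branch}).

\section{Further Related Work}

Most specific and most general separators are studied in \cite{CDFL} for CQs, and
in \cite{JRWZ24,RWZ26} for propositional queries with $\nxt$ and $\Diamond$.
Temporal queries with description logic components have been considered from the
viewpoint of unique characterisation and exact learning \cite{F22,JRWZ24b}. Work
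on the complexity of LTL learning mostly asks for a separator of bounded size and
establishes hardness \cite{FL,MFL,BNR}. We impose no size bound. We know of no
earlier complexity results on QBE for first-order queries with until.

Unrestricted universal quantifiers behave differently from temporal ones. Chen,
Madelaine and Martin \cite{CMM} show that containment between the
$\{\exists,\forall,\land\}$-theories of two finite structures is decidable in
\cc{N2ExpTime}. Theorem~\ref{thm:branch} shows that the modal analogue is
undecidable. Previous undecidability results for QBE with CQ-like languages use
ontologies that generate infinite models \cite{FJLPW}.

We borrow three ideas. Naming the elements of a product by variables goes back to
least general generalisation \cite{Plotkin}. Lemma~\ref{lem:step} is a first-order
counterpart of the simulation criteria in \cite{F23}. Encoding grid positions as
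elements of a product, and splitting the successor relation by the position of the
lowest zero bit, comes from \cite{Willard,CD}. In our reduction the query itself
generates the factors of the product. Related undecidability results concern
homomorphisms from automatic structures \cite{CM} and tilings interpreted in
minions \cite{Larrauri}; we do not use them.

\section{Preliminaries}\label{sec:prelim}

Fix a number $k\ge3$. Predicates have arity between $0$ and $k$. An
\emph{interpretation} $\I$ has a non-empty domain $\Delta^\I$ and a set $\I(t)$ of
ground atoms for each $t\in\N$. \emph{Queries} are built from atoms $R(\bar x)$,
$\top$ and $\bot$ using $\land$, $\exists$ and temporal operators. There is no
equality, and the number of variables is unrestricted. Under a given assignment,
\begin{itemize}
\item $\varphi\U\psi$ holds at $t$ if $\psi$ holds at some $t'>t$ and $\varphi$
holds throughout $(t,t')$;
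\item $\varphi\Ur\psi$ holds at $t$ if $\psi$ holds at some $t'\ge t$ and $\varphi$
holds throughout $[t,t')$.
\end{itemize}
We have $\nxt\varphi\equiv\bot\U\varphi$, $\Diamond\varphi\equiv\top\U\varphi$ and
$\varphi\U\psi\equiv\nxt(\varphi\Ur\psi)$. The class of queries with temporal
operators from $\Phi$ is $\CQ[\Phi]$.

A \emph{data instance} $\D$ has a finite non-empty domain and a finite set of
facts $R(\bar a,t)$, with $t\in\N$ in unary. A \emph{Horn ontology} $\TO$ is a
finite set of axioms $C_1\land\dots\land C_l\to C_{l+1}$, each with at most $k$
variables, where
\[
C::=R(\bar x)\mid\bot\mid\nxt C\mid\Box C
\]
and $\Box$ means `at all later moments'. A \emph{model} of $\TO$ and $\D$ contains
the domain and facts of $\D$ and satisfies the axioms at all times under all
assignments. We write $\TO,\D\models q(\bar a)$ if $q(\bar a)$ holds at time $0$
in all models.

An \emph{example set} $E=(E^+,E^-)$ consists of finitely many pairs $(\D,\bar a)$,
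with tuples of the same length. A query $q(\bar x)$ \emph{separates} $E$ under
$\TO$ if $\TO,\D\models q(\bar a)$ for all pairs in $E^+$ and for none in $E^-$.
In the \emph{propositional case}, all predicates are nullary and all domains are
singletons. Our ontologies then coincide with the Horn LTL ontologies of
\cite{F23}. The next proposition follows from known results by grounding; see
Appendix~\ref{app:prelim}.

\begin{proposition}\label{prop:can}
Consistency of $\TO$ and $\D$ is decidable in polynomial space. Suppose all
instances in $E$ are consistent with $\TO$. Then each such $\D$ has a
\emph{canonical model} $\C_\D$, with the domain of $\D$, such that
$\TO,\D\models q(\bar a)$ iff $q(\bar a)$ holds in $\C_\D$ at $0$. There are
$h,p\ge1$ with polynomially many bits such that
\[
\C_\D(t+p)=\C_\D(t)\qquad\text{for all $t\ge h$ and all $\D$ in $E$.}
\]
The numbers $h,p$ and the set $\C_\D(t)$, for binary $t$, are computable in
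polynomial space. If $\TO$ is empty, or fixed and propositional, then $h$ and $p$
are polynomially bounded and polynomial time suffices throughout.
\end{proposition}

An inconsistent positive example can be discarded, and an inconsistent negative
one makes $E$ inseparable. So we assume consistency and work with canonical
models.

A \emph{configuration} over a finite set $W$ of variables has the form
\[
K=\big((\I_i,t_i,\alpha_i)_{i\in X};\ (\J,s,\beta)\big).
\]
Here $X$ is finite, $t_i,s\in\N$, and $\alpha_i,\beta$ are assignments on $W$. Each
$\I_i$ has a finite domain and uses finitely many predicates. The triples
$(\I_i,t_i,\alpha_i)$ are the \emph{positive components} of $K$. We call $K$
\emph{$\Q$-safe} if every $\Q$-query with free variables in $W$ that holds in all
positive components also holds in $(\J,s,\beta)$. If $X=\emptyset$, then $K$ is
unsafe because of $\bot$.

Each negative example, together with all positive ones, gives an \emph{initial}
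configuration over $\bar x$ in which all times are $0$. Our languages are closed
under $\land$, so $E$ is inseparable iff some initial configuration is safe.

We call $K$ \emph{saturated} if $X\ne\emptyset$ and, for each
$c\in P=\prod_{i\in X}\Delta^{\I_i}$, some $v\in W$ has $\alpha_i(v)=c_i$ for all
$i$. A \emph{saturation} of $K$ adds the elements of $P$ to $W$ as fresh
variables, sets $\alpha_i(c)=c_i$, and extends $\beta$ in any way.

\begin{lemma}\label{lem:sat}
Let $X\neq\emptyset$ and let $\Delta^\J$ be finite. For each of our languages, $K$
is safe iff some saturation of $K$ is safe.
\end{lemma}
\begin{proof}
A query witnessing that $K$ is unsafe does the same for every saturation.
Conversely, suppose each of the finitely many extensions $\beta'$ of $\beta$ has a
witness $q_{\beta'}$. Then $\exists P\bigwedge_{\beta'}q_{\beta'}$ is a witness
for $K$.
\end{proof}

In a saturated configuration, witnesses for $\exists y\,q$ in the positive
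components are the values of a single $v\in W$. An induction on the size of
queries can therefore pass from $\exists y\,q$ to $q[v/y]$. We refer to this step
as `by saturation'.

\section{QBE with Reflexive Until}\label{sec:refl}

\begin{theorem}\label{thm:refl}
$(i)$ QBE for $\CQ[\nxt,\Ur]$ and for $\CQ[\nxt,\Diamond]$ is
\cc{coNExpTime}-complete, both with and without Horn ontologies.

$(ii)$ Propositional QBE for $\CQ[\nxt,\Ur]$ is in \cc{P} for every fixed Horn
ontology, and is \cc{PSpace}-complete if the ontology is part of the input.
Without an ontology it stays in \cc{P} for binary timestamps.
\end{theorem}

The proof is based on a criterion that we establish in this section. The
remaining complexity analysis is in Appendix~\ref{app:refl}. First we show what
$\Ur$ can do that $\U$ cannot.

\begin{example}
Let $E^+$ consist of $\{A(0),C(2)\}$ and $\{B(0),C(2)\}$, and let $E^-$ consist of
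$\{C(2)\}$. The three instances agree after time $0$, and the positive ones share
no atom at $0$. So no $\CQ[\U]$-query separates $E$. But $A\Ur(B\Ur\nxt C)$ does:
each positive example uses one of the two untils and skips the other.
\hfill$\dashv$
\end{example}

In general, define the \emph{staircase}
\[
[\varphi_1,\dots,\varphi_l;\gamma]=\varphi_1\Ur(\varphi_2\Ur(\dots(\varphi_l\Ur\gamma)\dots)),
\]
which is $\gamma$ for $l=0$. It has two evident properties.
\begin{description}
\item[(S1)] It is false at any point where $\gamma$ and all the $\varphi_j$ are
false.
\item[(S2)] It is true at $0$ if, for some $d\ge0$, $\gamma$ is true at $d$ and
some $d$ consecutive members of the list are true at $0,\dots,d-1$, respectively.
\end{description}

Let $K$ be a saturated configuration with $X=\{1,\dots,m\}$. Queries only look
into the future, so we may assume that all its times are $0$. Let $\pr{At}$ be the
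finite set of atoms with variables in $W$ and predicates used in the $\I_i$. Let
$w_i(t)\subseteq\pr{At}$ be the set of atoms true in $(\I_i,t,\alpha_i)$, and let
$u(t)\subseteq\pr{At}$ be the set of those true in $(\J,t,\beta)$. Put
\[
e_i=\min\{e\in\N\mid w_i(e+t)\subseteq u(t)\text{ for all }t\in\N\},
\]
with $\min\emptyset=\infty$. Thus $e_i$ is the least shift after which the $i$th
positive component fits into the negative one.

\begin{theorem}\label{thm:crit}
A saturated configuration $K$ is $\CQ[\nxt,\Ur]$-safe iff
\begin{equation}\label{eq:crit}
\bigcap_{i=1}^m\ \bigcup_{0\le d<e_i}w_i(s+d)\ \subseteq\ u(s)\qquad\text{for all }s\in\N.
\end{equation}
\end{theorem}
\begin{proof}
$(\Rightarrow)$ Suppose $A\notin u(s)$, while $A\in w_i(s+d_i)$ with $d_i<e_i$ for
every $i$. For each $d<d_i$, the definition of $e_i$ gives a $t$ and an atom
$B\in w_i(d+t)\setminus u(t)$. Put $\varphi_{i,d}=\nxt^tB$. This query is true in
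$\I_i$ at $d$ and false in $\J$ at $0$. Consider
\begin{equation}\label{eq:stair}
[\varphi_{1,0},\dots,\varphi_{1,d_1-1},\ \dots,\ \varphi_{m,0},\dots,\varphi_{m,d_m-1};\ \nxt^sA].
\end{equation}
At time $0$, it is true in every $\I_i$ by (S2) and false in $\J$ by (S1).

$(\Leftarrow)$ All queries below have their free variables in $W$, and we omit the
assignments. If $e_i$ is finite, then for all $q$ and $s$,
\begin{equation}\label{eq:follow}
\I_i,s+e_i\models q\quad\Longrightarrow\quad\J,s\models q.
\end{equation}
This is an induction on $q$. Atoms are covered by the definition of $e_i$,
quantifiers by surjectivity of $\alpha_i$, and the other operators are monotone
and invariant under shifts. If some $e_i$ is $0$, then \eqref{eq:follow} shows
that $K$ is safe.

Otherwise, it suffices to prove the following by induction on $q$:
\begin{quote}
for all $s\in\N$ and all $d_i$ with $0\le d_i<e_i$, if $\I_i,s+d_i\models q$ for
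every $i$, then $\J,s\models q$.
\end{quote}
For atoms this is \eqref{eq:crit}. The cases of $\top$, $\bot$ and $\land$ are
immediate, and $\exists$ is by saturation. For $\nxt$, replace $s$ by $s+1$ and
keep the $d_i$.

Let $q=\varphi\Ur\psi$. Choose $d_i'\ge d_i$ such that, in $\I_i$, $\psi$ holds at
$s+d_i'$ and $\varphi$ holds throughout $[s+d_i,s+d_i')$. If $d_i'<e_i$ for all
$i$, the induction hypothesis gives $\J,s\models\psi$, and so $\J,s\models q$. If
not, then $d_i<e_i\le d_i'$ for some $i$. In that case $q$ also holds in $\I_i$ at
$s+e_i$, and \eqref{eq:follow} gives $\J,s\models q$.
\end{proof}

Without an ontology, the staircases can be chosen before the negative examples
are known.

\begin{theorem}\label{thm:lgg}
For every finite $E^+\neq\emptyset$, there is a query
$\lambda(\bar x)\in\CQ[\nxt,\Ur]$ that holds in all examples of $E^+$ and entails
every $\CQ[\nxt,\Ur]$-query with this property. It is computable in exponential
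time. It is computable in polynomial time in the propositional case, and also when
$|E^+|$ is bounded.
\end{theorem}
\begin{proof}
Take the positive components of an initial configuration and saturate them, so
that $W=\bar x\cup P$. Each $w_i(t)$ is empty for large $t$. Hence
\[
\varphi_{i,d}=\bigwedge_{t\in\N}\ \bigwedge_{B\in w_i(d+t)}\nxt^tB
\]
is a query, and it is true in $\I_i$ at $d$. Consider the finitely many pairs
$(A,s)$ such that every $w_i$ contains $A$ at some time $s+d_i\geq s$, and take the
$d_i$ minimal. Let $\lambda_{A,s}$ be the staircase \eqref{eq:stair} built from
these $\varphi_{i,d}$. Put $\lambda=\exists P\bigwedge_{(A,s)}\lambda_{A,s}$. By
(S2), $\lambda$ holds in all positive examples.

Suppose $\lambda(\bar b)$ holds at $0$ in some interpretation $\J$. Let $\beta$
send $\bar x$ to $\bar b$ and $P$ to witnesses for $\exists P$. We verify
\eqref{eq:crit}. If $A$ belongs to its left-hand side for $s$, then
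$\lambda_{A,s}$ is defined and $d_i<e_i$ for all $i$. For $d<d_i$, the query
$\varphi_{i,d}$ is false in $\J$ at $0$ because $d<e_i$. So (S1) gives
$A\in u(s)$. By Theorem~\ref{thm:crit}, every query true in all positive examples
holds of $\bar b$ in $\J$ at $0$.

The construction is polynomial in the size of $E^+$ and in $|P|$. Finally, $|P|$
is at most exponential, and it is polynomial in the two special cases.
\end{proof}

So, without an ontology, $E$ is separable iff $\lambda$ separates it, and then
$\lambda$ is the unique most specific separator up to equivalence. This does not
make $\lambda$ a short explanation. Tractability comes from the fact that
staircases partly imitate disjunction. They need a common goal $\nxt^sA$ to do so:
$\{A(0)\}$ and $\{B(0)\}$ cannot be separated from the instance with no facts.

\section{QBE with Strict Until}\label{sec:strict}

\begin{theorem}\label{thm:strict}
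QBE for $\CQ[\U]$ is \cc{coN2ExpTime}-complete without ontologies and
\cc{coN3ExpTime}-complete with Horn ontologies. Both lower bounds hold for Boolean
queries, a fixed signature, two positive examples and one negative example. The
second holds for a fixed ontology.
\end{theorem}

\paragraph{Upper bounds.}
Here `safe' means $\CQ[\U]$-safe, all interpretations are canonical models, and
$h,p$ are as in Proposition~\ref{prop:can}.

\begin{lemma}\label{lem:step}
A saturated configuration $K=((\I_i,t_i,\alpha_i)_{i\in X};(\J,s,\beta))$ is safe
iff the following conditions hold.
\begin{description}
\item[(a)] Every atom true in all positive components is true in $(\J,s,\beta)$.
\item[(b)] For every choice of $t_i'>t_i$, $i\in X$, there is $s'>s$ such that the
following configurations are safe:
\begin{align*}
K'_{s'}&=\big((\I_i,t_i',\alpha_i)_{i\in X};\ (\J,s',\beta)\big),\\
K''_{r}&=\big((\I_i,t,\alpha_i)_{i\in X,\ t_i<t<t_i'};\ (\J,r,\beta)\big),\quad\text{for all }r\in(s,s').
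\end{align*}
\end{description}
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Use induction on queries. Atoms are covered by (a), $\exists$ is by
saturation, and $\top,\bot,\land$ are immediate. If $\varphi\U\psi$ holds in all
positive components, let the $t_i'$ be its witnesses and take $s'$ from (b). Then
$\psi$ holds in $\J$ at $s'$, and $\varphi$ holds throughout $(s,s')$.

$(\Rightarrow)$ Condition (a) is clear. Suppose (b) fails for some $t_i'$. Let
$r>s$ be least such that $K''_r$ is unsafe, and let $\varphi$ witness this. If
there is no such $r$, put $r=\infty$ and $\varphi=\top$. For every $s'\in\N$ with
$s<s'\le r$, the configuration $K'_{s'}$ must be unsafe; let $\psi_{s'}$ be a
witness. As $\J$ is ultimately periodic, finitely many $\psi_{s'}$ suffice. Let
$\psi$ be their conjunction. Then $\varphi\U\psi$ holds in all positive
components. It fails in $\J$ at $s$, since $\psi$ fails throughout $(s,r]$ and
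$\varphi$ fails at $r$ when $r$ is finite.
\end{proof}

The recursion in Lemma~\ref{lem:step} does not terminate by itself, and the number
of positive components keeps growing. Call a configuration \emph{late} if all its
times are at least $h$. At such times, periodicity gives
\[
\varphi\Ur\psi\ \equiv\ \nxt^{p-1}(\varphi\U\psi).
\]
So a late configuration is $\CQ[\U]$-safe iff it is $\CQ[\nxt,\Ur]$-safe. For a
saturated one, this is decided by \eqref{eq:crit} in time polynomial in $p$, $|X|$
and $|\pr{At}|$, given the canonical models.

We reduce all times to the range $[0,h+p)$ by subtracting multiples of $p$. In (b)
it is then enough to consider $t_i',s'<L=h+3p$. Indeed, subtracting $p$ from a
larger value changes neither the reduced endpoint nor the set of reduced points in
the interval.

A \emph{certificate} is a tree of saturated configurations with these properties.
\begin{itemize}
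\item The root is a saturation of an initial configuration.
\item Every late node is a leaf and satisfies \eqref{eq:crit}.
\item Every other node satisfies (a). For each choice of the $t_i'<L$, it names an
$s'<L$ and has as children one saturation of $K'_{s'}$ and one of each $K''_r$,
$s<r<s'$. In particular, these must have positive components.
\end{itemize}
At depth $j$ all times are at least $\min(j,h)$, so the depth is at most $h$. By
Lemmas~\ref{lem:sat} and~\ref{lem:step}, $E$ is inseparable iff there is a
certificate.

Each step multiplies the number of positive components by at most $L$. So a node
has at most $M=|E^+|\cdot L^h$ of them, and at most $L^{M+1}$ children. If $N$
bounds the size of the domains, a node has at most $|\bar x|+(h+1)N^M$ variables.
A certificate can therefore be guessed and checked in time exponential in a
polynomial of $M$, $L$ and the input size. Without an ontology, $h$ and $L$ are
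polynomial, so $M$ is exponential. With an ontology, $M$ is doubly exponential.
Hence inseparability is in \cc{N2ExpTime} and \cc{N3ExpTime}, respectively.

\paragraph{Lower bounds.}
A \emph{tiling system} $\fT=(T,H,V,\tau_0)$ has a finite set $T$ of tiles,
relations $H,V\subseteq T^2$ and a tile $\tau_0\in T$. For $n\ge1$, put
$\kappa_n=2^{2^n}$, and let $\kappa_\infty=\infty$. An \emph{$n$-tiling} is a map
$\theta\colon[0,\kappa_n)^2\to T$ with $\theta(0,0)=\tau_0$ that sends horizontal
neighbours to $H$ and vertical neighbours to $V$. We use the following facts,
which come from the standard encoding of Turing machines by tiles \cite{BGG,vEB}.
Given $\fT$, the existence of an $n$-tiling is
\begin{itemize}
\item \cc{N2ExpTime}-hard for $n$ given in unary;
\item \cc{N3ExpTime}-hard for $n=2^\ell$ with $\ell$ given in unary;
\item co-r.e.-hard for $n=\infty$.
\end{itemize}
By K\"onig's lemma, an $\infty$-tiling exists iff $n$-tilings exist for all finite
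$n$.

The idea is that each nested until replaces a positive component by two, which
carry slightly different structures $\fA_0$ and $\fA_1$. After $n$ steps there are
$2^n$ components, so an element of their product can hold two numbers below
$\kappa_n$. Other elements, the \emph{cursors}, point at one binary digit and are
used to increment these numbers.

Let $\Sigma_0=\{\pr{Start},\pr{Ref}_0,\pr{Ref}_1,\pr{Org},\pr{Hor},\pr{Ver}\}$.
The structures $\fA_b$, $b\in\{0,1\}$, have the 14-element domain
\[
D=\big(\{0,1\}\times\{<,=,>\}\big)\cup\{0,1\}^3.
\]
Write $\cmp(a,a')\in\{<,=,>\}$ for the lexicographic comparison of bit strings of
equal length. Let $\gamma\cdot\gamma'$ be $\gamma'$ if $\gamma$ is `$=$', and
$\gamma$ otherwise. Put
\[
\pr{Inc}_<=\{(1,0)\},\qquad\pr{Inc}_==\{(0,1)\},\qquad\pr{Inc}_>=\{(0,0),(1,1)\}.
\]
The structures $\fB_r$, $r\in\{0,1\}$, have as their domain $B$ the disjoint union
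of $T$ and $\{0,1\}$. The relations consist of all tuples of the following forms,
where $d,\mu,i,i',j,j'$ are bits, $\gamma\in\{<,=,>\}$ and $y,y',y''\in B$.
\begin{center}\small
\begin{tabular}{lll}
\toprule
&in $\fA_b$&in $\fB_r$\\
\midrule
$\pr{Start}$&$(0,=)$&$0$\\
$\pr{Ref}_d$&$((\mu,\gamma),(\mu\oplus b,\ \gamma\cdot\cmp(b,d)))$&$(y,y')$ with $y\ne1-r$ or $y'=r$\\
$\pr{Org}$&$(\mu,0,0)$&$\tau_0$\\
$\pr{Hor}$&$((\mu,\gamma),(\mu,i,j),(\mu,i',j))$ with $(i,i')\in\pr{Inc}_\gamma$&$(y,y',y'')$ with $y\in T$ or $(y',y'')\in H$\\
$\pr{Ver}$&$((\mu,\gamma),(\mu,i,j),(\mu,i,j'))$ with $(j,j')\in\pr{Inc}_\gamma$&$(y,y',y'')$ with $y\in T$ or $(y',y'')\in V$\\
\bottomrule
\end{tabular}
\end{center}
The bit $\mu$ will record on which of the doubling steps an element depends. This
allows the same relations to be used at every step.

The next two lemmas are proved in Appendix~\ref{app:strict}. Let $\Delta\supseteq D$
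be a finite set. A \emph{column of level $s$} is a map $z$ from infinite bit
sequences $\pi=\pi_1\pi_2\dots$ to $\Delta$ that depends only on
$\pi_1,\dots,\pi_s$. It is also a column of every higher level.

\begin{lemma}\label{lem:f}
Let $1\le n\le\infty$, and suppose $\fT$ has an $n$-tiling. Then there is a map $f$
from the columns of finite level at most $n$ to $B$ with the following property.
Let $1\le s\le n$ be finite, $R\in\Sigma_0$, and $\bar z$ a tuple of columns of
level $s$. If $\bar z(\pi)\in R^{\fA_{\pi_s}}$ for all $\pi$, then
$f(\bar z)\in R^{\fB_{s\bmod2}}$.
\end{lemma}

For the second lemma, consider any set of points with a successor relation, a
common domain, and facts at each point. A point \emph{carries} a
$\Sigma_0$-structure if its $\Sigma_0$-facts are exactly those of that structure.
Let $\boxplus\varphi$ mean that $\varphi$ holds at all successors.

\begin{lemma}\label{lem:chi}
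For every finite $n\ge1$, there is a sentence $\chi_n$ of the form
$\boxplus\varphi$, built from $\Sigma_0$-atoms, $\land$, $\exists$ and $\boxplus$,
with the following properties.

$(i)$ If every point reachable from $r_0$ in one or more steps carries $\fA_0$ or
$\fA_1$, then $\chi_n$ holds at $r_0$.

$(ii)$ If $\chi_n$ holds at $r_0$ and there is a path $r_0,r_1,\dots,r_n$ on which
each $r_s$, $s\ge1$, carries $\fB_{s\bmod2}$, then $\fT$ has an $n$-tiling.
\end{lemma}

Let $\pr{End}$ be a nullary predicate, and let $n$ be finite. We use three
interpretations.
\begin{itemize}
\item In $\I$, each time $t\in[1,2n]$ carries $\fA_{t\bmod2}$, and $\pr{End}$ holds
at $2n+1$.
\item In $\mathcal G$, the only fact is $\pr{End}$ at time $1$.
\item In $\J$, each time $s\in[1,n]$ carries $\fB_{s\bmod2}$, and $\pr{End}$ holds
at $n+1$.
\end{itemize}
There are no other facts over $\Sigma_0\cup\{\pr{End}\}$. We allow $\I$ and $\J$ to
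have extra domain elements and facts with \emph{auxiliary} predicates. In $\I$,
such facts may only occur before time $2n$.

\begin{lemma}\label{lem:red}
$\fT$ has an $n$-tiling iff every Boolean $\CQ[\U]$-query true at $0$ in both $\I$
and $\mathcal G$ is true at $0$ in $\J$.
\end{lemma}
\begin{proof}
$(\Leftarrow)$ Read $\boxplus\varphi$ as $\varphi\U\pr{End}$. The successors of a
time $t$ are then the times in $(t,2n]$ for $\I$, and those in $(t,n]$ for $\J$.
The sentence $\chi_n$ holds in $\mathcal G$ because $\pr{End}$ holds at $1$. It
holds in $\I$ by Lemma~\ref{lem:chi}$(i)$. So it holds in $\J$, and
Lemma~\ref{lem:chi}$(ii)$ gives a tiling.

$(\Rightarrow)$ We start with two observations, each proved by induction on $q$.
First, if $q$ is true under some assignment at a point with no facts now or later,
then $q$ is valid. In the case $q=\varphi\U\psi$, the query $\psi$ is valid, so the
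next point always witnesses $q$. Second, if $q$ is true at a point where only
$\pr{End}$ holds and there are no later facts, then $q$ is equivalent to $\top$ or
to $\pr{End}$. Here any true query of the form $\varphi\U\psi$ is valid, by the
first observation.

Call a point of an interpretation \emph{terminal} if only $\Sigma_0$-facts hold
there and the only later fact is $\pr{End}$ at the next moment. Time $0$ of
$\mathcal G$ and time $2n$ of $\I$ are terminal. Call a query \emph{terminal} if it
is true at some terminal point under some assignment. Take $f$ from
Lemma~\ref{lem:f} with $\Delta=\Delta^\I$, and put $\pi_0=0$. We prove the
following by induction on $q$:
\begin{quote}
if $q$ is terminal, $0\le s\le n$, $\bar z$ is a tuple of columns of level $s$, and
$\I,2s-\pi_s\models q(\bar z(\pi))$ for all $\pi$, then
$\J,s\models q(f(\bar z))$.
\end{quote}
The case $s=0$ then gives the lemma.

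A terminal atom is a $\Sigma_0$-atom. If it holds in $\I$ at $2s-\pi_s$, then
$s\ge1$ and this time carries $\fA_{\pi_s}$. So Lemma~\ref{lem:f} applies. The
cases of $\top$, $\bot$ and $\land$ are immediate. For $\exists y\,q'$, choose a
witness for each value of $\pi_1\dots\pi_s$. The witnesses form a column of level
$s$, and $q'$ is terminal.

Let $q=\varphi\U\psi$. As $q$ is terminal, our observations show that $\psi$ is
equivalent to $\top$ or to $\pr{End}$. In the first case $q$ is valid. In the
second, for each $\pi$, $\varphi(\bar z(\pi))$ holds in $\I$ throughout
$(2s-\pi_s,2n]$. Take any $s'\in(s,n]$. This interval then contains $2n$, so
$\varphi$ is terminal. It also contains $2s'-\pi_{s'}$, and $\bar z$ has level
$s'$. The induction hypothesis gives $\J,s'\models\varphi(f(\bar z))$. Since
$\pr{End}$ holds in $\J$ at $n+1$, we obtain $\J,s\models q(f(\bar z))$.
\end{proof}

For unary $n$, the interpretations $\I$, $\mathcal G$ and $\J$, without auxiliary
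facts, are data instances of polynomial size. This proves
\cc{coN2ExpTime}-hardness. For $n=2^\ell$, Appendix~\ref{app:strict} gives a fixed
Horn ontology under which they are the canonical models of instances of size
polynomial in $\ell$ and $|\fT|$. This proves \cc{coN3ExpTime}-hardness and
completes the proof of Theorem~\ref{thm:strict}.

\section{QBE over Branching Time}\label{sec:branch}

A \emph{branching instance} is a finite directed graph of worlds with a root, a
common finite domain, and a set of facts at each world. The query $\AX\,\varphi$
says that $\varphi$ holds at all successors, and $\EX\,\varphi$ that it holds at
some successor. Queries are evaluated at the root of the instance itself. There is
no ontology.

\begin{theorem}\label{thm:branch}
There is a branching instance $\M^+$ with $3$ worlds and $14$ elements for which
the following problem is r.e.-complete, and so undecidable. Given a branching
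instance $\M^-$ with $4$ worlds, is some $\CQ[\AX]$-sentence true in $\M^+$ and
false in $\M^-$? The same holds for $\CQ[\AX,\EX]$.
\end{theorem}
\begin{proof}
The problem is r.e.\ because query evaluation is decidable.

Let $\M^+$ have domain $D$, a root without facts, and worlds $0$ and $1$ carrying
$\fA_0$ and $\fA_1$. The successors of each world are $0$ and $1$. Given $\fT$, let
$\M^-$ have domain $B$, a root without facts, worlds $0$ and $1$ carrying $\fB_0$
and $\fB_1$, and a world $*$ at which all $\Sigma_0$-facts hold. Its edges go from
the root to $1$, from $1$ to $0$, from $0$ to $1$, and from every world to $*$.

If $\fT$ has no $\infty$-tiling, then it has no $n$-tiling for some finite $n$. By
Lemma~\ref{lem:chi}, $\chi_n$ with $\boxplus=\AX$ is true in $\M^+$ and false in
$\M^-$.

Suppose $\fT$ has an $\infty$-tiling, and take $f$ from Lemma~\ref{lem:f} with
$\Delta=D$. Every world of $\M^+$ has a successor. So, by induction, a query that
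is true somewhere in $\M^+$ under some assignment is true at $*$ under all
assignments. We now show the following by induction on $q\in\CQ[\AX,\EX]$, for all
$s\in\N$ and all tuples $\bar z$ of columns of level $s$:
\begin{quote}
if $q(\bar z(\pi))$ holds in $\M^+$ at world $\pi_s$ for all $\pi$, then
$q(f(\bar z))$ holds in $\M^-$ at world $s\bmod2$.
\end{quote}
For $s=0$, both worlds are understood to be the roots. Atoms, $\top$, $\bot$,
$\land$ and $\exists$ are treated as in Lemma~\ref{lem:red}. For $\EX\,\varphi$,
the world $*$ is a witness. For $\AX\,\varphi$, the query $\varphi(\bar z(\pi))$
holds at both $0$ and $1$, and so at $\pi_{s+1}$. By the induction hypothesis at
level $s+1$, $\varphi(f(\bar z))$ holds at $(s+1)\bmod2$. It also holds at $*$,
the only other successor. Taking $s=0$, no sentence separates $\M^+$ from $\M^-$.
\end{proof}

In particular, no computable function bounds the size of a smallest separator.

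\section{Conclusions}

Over linear time, QBE for first-order temporal CQs is decidable, also under Horn
ontologies, and we have found its exact complexity for three query languages. The
complexity is not monotone in expressive power. The strict until can multiply the
positive examples but cannot treat them independently, while the reflexive until
lets each of them advance on its own.

We have left out past operators because, together with $\U$, they bring back
unions. If $\Diamond_{\!P}$ means `at some earlier moment', then $\varphi\lor\psi$
is equivalent at time $0$ to
$(\Diamond_{\!P}\varphi)\U((\Diamond_{\!P}^2\psi)\U\Diamond_{\!P}^3\top)$.
Our results do not cover ontologies with disjunction or existential quantifiers,
such as temporal description logics. It would also be useful to know which
syntactic restrictions on staircases keep QBE tractable while forcing separators
to generalise.

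\appendix
\bigskip\noindent{\Large\bf Appendix: Proofs}

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:can}]
We use the following facts about a propositional Horn ontology $\TO$ and an
instance $\D$ with largest timestamp $\max\D$; see \cite{A21} and
\cite[Section~5]{F23}. Consistency is \cc{PSpace}-complete. If $\TO$ and $\D$ are
consistent, they have a least model. After time $\max\D+2^{|\TO|}$, this model is
periodic with a period of at most $2^{2|\TO|}$. Whether an atom holds in it at a
time given in binary is decidable in polynomial space. For fixed $\TO$, both
decision problems are in \cc{P}.

In the relational case, ground $\TO$ over the domain of $\D$. The result $\TO_\D$
has polynomial size, since axioms have at most $k$ variables. A model of $\TO_\D$
and $\D$ is a model of $\TO$ on that domain. Conversely, every model of $\TO$ and
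$\D$ restricts to a model of $\TO_\D$ and $\D$. Let $\C_\D$ be the least one. It is
contained in all models, and queries are preserved when facts and elements are
added. So $\C_\D$ gives the certain answers.

Take $h$ to be the maximum of $\max\D+2^{|\TO_\D|}+1$ over all $\D$ in $E$. A
number is a period of $\C_\D$ from $h$ on iff it passes the periodicity test at the
$2^{2|\TO_\D|}$ times starting at $h$. So the least period can be found in
polynomial space. Let $p$ be the least common multiple of these periods. If $\TO$
is empty, or fixed and propositional, then $h$ is linear and $p$ is bounded by a
constant.
\end{proof}

\section{Proofs for Section~\ref{sec:refl}}\label{app:refl}

\begin{proof}[Proof of Theorem~\ref{thm:refl}]
We may assume $E^+\neq\emptyset$. By periodicity, each $e_i$ is either below $h+p$
or infinite. In the definition of $e_i$ and in \eqref{eq:crit}, it is enough to let
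$t$, $s$ and $d$ range below $h+p$. So, given the canonical models,
\eqref{eq:crit} can be checked in time polynomial in $h+p$, $m$ and $|\pr{At}|$.

$(i)$ For $\CQ[\nxt,\Ur]$, guess an initial configuration and a saturation of it,
and check \eqref{eq:crit}. All parameters are at most exponential. By
Lemma~\ref{lem:sat} and Theorem~\ref{thm:crit}, inseparability is in
\cc{NExpTime}.

For $\CQ[\nxt,\Diamond]$, make the same guess. Here $\exists$ commutes with the
temporal operators, so by saturation only quantifier-free queries matter. Consider
pairs $(\bar t,s)$ of $m$ positive times and one negative time, reduced to
$[0,h+p)$. Let $Z$ be the largest set of pairs such that each $(\bar t,s)\in Z$
satisfies the following, with later times reduced again:
\begin{itemize}
\item $\bigcap_iw_i(t_i)\subseteq u(s)$;
\item $(\bar t+1,s+1)\in Z$;
\item for all $\bar t'$ with $t_i'>t_i$ for every $i$, there is $s'>s$ with
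$(\bar t',s')\in Z$.
\end{itemize}
By induction on queries, the pairs in $Z$ are safe for quantifier-free queries.
Conversely, the pairs that are safe for them satisfy all three conditions. A
failure of the first gives a separating atom. A failure of the second gives a
query $\nxt\varphi$. A failure of the third gives $\Diamond\bigwedge_{s'}\varphi_{s'}$,
with $s'$ ranging over finitely many reduced times. So the saturation is safe iff
$(\bar0,0)\in Z$, and $Z$ is computable in exponential time.

For hardness, recall that it is \cc{NExpTime}-complete to decide whether the
product of given finite digraphs maps homomorphically to another one \cite{CD}.
Regard the factors as positive Boolean examples and the target as a negative one,
with all facts at time $0$. If there is no homomorphism, the canonical CQ of the
product separates. If $\beta$ is a homomorphism, then
$\bigcap_iw_i(0)\subseteq u(0)$ and all later $w_i(t)$ are empty. So
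\eqref{eq:crit} holds, and no query separates.

$(ii)$ In the propositional case, $\pr{At}$ has linear size and there is nothing to
guess. For a fixed ontology, $h$ and $p$ are polynomial, which gives \cc{P}. In
general, \eqref{eq:crit} can be checked using counters with polynomially many bits
and Proposition~\ref{prop:can}, which gives \cc{PSpace}. For hardness, let $F$ be a
fresh atom. The positive example $\{F(0)\}$ is separable from the negative example
$\D$ under $\TO$ iff $\TO$ and $\D$ are consistent.

Finally, let the timestamps be binary and the ontology empty. If the $i$th
positive instance has no facts, then $e_i=0$. Otherwise, let $M_i$ be its last
timestamp. Either $e_i=M_i+1$, or $M_i-e_i$ is a timestamp of the negative
instance. So $e_i$ can be found by testing polynomially many candidates. For an
atom $A$, the set of $s$ with $A\in\bigcup_{d<e_i}w_i(s+d)$ is the union of the
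intervals $(t-e_i,t]\cap\N$ over the facts $A(t)$ of that instance. Hence
\eqref{eq:crit} can be checked in polynomial time by operations on intervals.
\end{proof}

\section{Proofs for Section~\ref{sec:strict}}\label{app:strict}

\begin{proof}[Proof of Lemma~\ref{lem:f}]
Let $\theta$ be an $n$-tiling. Below, $S$ ranges over finite sets of positive
integers not exceeding $n$. Put $\prt_S(\pi)=\bigoplus_{j\in S}\pi_j$. The function
$\prt_S$ determines $S$. Read $a\in\{0,1\}^S$ as a bit string, with smaller indices
first, and also as the binary number this string denotes. Let $\hat a$ be the
sequence that agrees with $a$ on $S$ and is $0$ elsewhere. For a bit-valued
function $y$, put
\[
\val_S(y)=\sum_{a\in\{0,1\}^S}y(\hat a)\,2^{a}\ <\ \kappa_n.
\]
We define $f$ by three cases.
\begin{itemize}
\item A \emph{cursor} is a column
$c_{S,a}(\pi)=(\prt_S(\pi),\cmp(\pi|_S,a))$ with $a\in\{0,1\}^S$. Put
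$f(c_{S,a})=\max S\bmod2$, where $\max\emptyset=0$.
\item For a column of the form $x(\pi)=(\prt_S(\pi),x^1(\pi),x^2(\pi))\in\{0,1\}^3$,
put $f(x)=\theta(\val_S(x^1),\val_S(x^2))$.
\item Every other column is sent to $\tau_0$.
\end{itemize}
Only cursors are sent to $\{0,1\}$. Now let $\bar z$ have level $s$, let
$\bar z(\pi)\in R^{\fA_{\pi_s}}$ for all $\pi$, and put $r=s\bmod2$.

If $R=\pr{Start}$, the column is the cursor with $S=\emptyset$, and $f$ sends it to
$0$.

If $R=\pr{Org}$, all values of the column have the form $(\mu,0,0)$. So $f$ sends
it to $\tau_0$, by the second or the third case.

Let $R=\pr{Ref}_d$ and $\bar z=(c,c')$. There is nothing to prove unless
$f(c)=1-r$. In that case $c=c_{S,a}$, where $\max S$ and $s$ have different
parities. As $c$ has level $s$, we have $\max S\le s$, and hence $\max S<s$. By the
definition of $\pr{Ref}_d$, $c'=c_{S\cup\{s\},ad}$. Therefore $f(c')=r$.

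Let $R=\pr{Hor}$ and $\bar z=(c,x,y)$. There is nothing to prove unless $c$ is a
cursor $c_{S,a}$. Then both $x$ and $y$ have first coordinate $\prt_S$, and
$x^2=y^2$. For $a'\in\{0,1\}^S$, the pair $(x^1(\hat a'),y^1(\hat a'))$ is $(1,0)$
if $a'<a$, is $(0,1)$ if $a'=a$, and consists of equal bits if $a'>a$. So
$\val_S(y^1)=\val_S(x^1)+1$, and $(f(x),f(y))\in H$. The case of $\pr{Ver}$ is
symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chi}]
We use variables $c_a$, for bit strings $a$ of length at most $n$, and $x_{i,j}$,
for $i,j<\kappa_n$. Identify a string $a$ of length $n$ with a number below $2^n$.
Let $i[a]$ be the binary digit of $i$ with weight $2^a$. For $i<\kappa_n-1$, let
$\low(i)$ be the least $a$ with $i[a]=0$. Define
\begin{align*}
\eta_n&=\exists(x_{i,j})_{i,j<\kappa_n}\Big(\pr{Org}(x_{0,0})\land
\bigwedge_{\substack{i<\kappa_n-1\\ j<\kappa_n}}
\big(\pr{Hor}(c_{\low(i)},x_{i,j},x_{i+1,j})\land
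\pr{Ver}(c_{\low(i)},x_{j,i},x_{j,i+1})\big)\Big),\\
\xi_s&=\exists(c_a)_{|a|=s}\Big(\eta_s\land
\bigwedge_{|a|=s-1,\ d\in\{0,1\}}\pr{Ref}_d(c_a,c_{ad})\Big),\qquad 1\le s\le n,\\
\eta_s&=\boxplus\,\xi_{s+1},\qquad 1\le s<n,\\
\chi_n&=\boxplus\,\exists c_\varepsilon\,(\pr{Start}(c_\varepsilon)\land\xi_1).
\end{align*}

$(i)$ Suppose the operators $\boxplus$ have led to points $r_1,\dots,r_s$ that
carry $\fA_{b_1},\dots,\fA_{b_s}$. Take $c_\varepsilon=(0,=)$. At $r_s$, for
$|a|=s$, take
\[
c_a=(b_1\oplus\dots\oplus b_s,\ \cmp(b_1\dots b_s,a)).
\]
These values satisfy the $\pr{Start}$- and $\pr{Ref}_d$-atoms. At $r_n$, put
$b=b_1\dots b_n$ and take $x_{i,j}=(b_1\oplus\dots\oplus b_n,\ i[b],\ j[b])$. Then
$\pr{Org}(x_{0,0})$ holds. The $\pr{Hor}$- and $\pr{Ver}$-atoms hold because
$(i[b],(i+1)[b])\in\pr{Inc}_{\cmp(b,\low(i))}$.

$(ii)$ Follow the path and fix witnesses along it. The $\pr{Start}$-atom forces
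$c_\varepsilon=0$. By induction on $s$, the $\pr{Ref}_d$-atoms at $r_s$ force
$c_a=s\bmod2$ for all $a$ of length $s$. So no $c_{\low(i)}$ is a tile. The atoms
of $\eta_n$ then say that $(i,j)\mapsto x_{i,j}$ is an $n$-tiling.
\end{proof}

\paragraph{The fixed ontology.}
The auxiliary predicates implement a binary counter. They include copies $R^0,R^1$
of each $R\in\Sigma_0$. Call these copies and the predicates $\pr{First}$,
$\pr{Last}$, $\pr{Succ}$, $\pr{Less}$ \emph{static}. The ontology has the following
axioms, for $b\in\{0,1\}$, $R\in\Sigma_0$ and static $Q$:
\begin{align*}
&\pr{First}(x)\to\pr{Carry}(x),&&\pr{Carry}(x)\land\pr{Bit}_1(x)\land\pr{Succ}(x,y)\to\pr{Carry}(y),\\
&\pr{Carry}(x)\land\pr{Bit}_0(x)\to\pr{Low}(x),&&\pr{Low}(x)\land\pr{Less}(y,x)\to\nxt\pr{Bit}_0(y),\\
&\pr{Low}(x)\to\nxt\pr{Bit}_1(x),&&\pr{Low}(x)\land\pr{Less}(x,y)\land\pr{Bit}_b(y)\to\nxt\pr{Bit}_b(y),\\
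&\pr{Low}(x)\to\pr{Go},&&\pr{Go}\land Q(\bar x)\to\nxt Q(\bar x),\\
&\pr{First}(x)\land\pr{Bit}_b(x)\to\pr{Par}_b,&&\pr{Par}_{1-b}\land R^b(\bar x)\to\nxt R(\bar x),\\
&&&\pr{Carry}(x)\land\pr{Bit}_1(x)\land\pr{Last}(x)\to\nxt\nxt\pr{End}.
\end{align*}
Each axiom has at most three variables.

Let $\mathfrak S_0,\mathfrak S_1$ be $\Sigma_0$-structures on a common domain, and
let $l\ge1$. The instance $\D(\mathfrak S_0,\mathfrak S_1,l)$ has this domain and
$l$ further elements. All its facts are at time $0$. They interpret $R^b$ as
$R^{\mathfrak S_b}$, describe a linear order on the $l$ new elements by
$\pr{First}$, $\pr{Last}$, $\pr{Succ}$ and $\pr{Less}$, and put all these elements
in $\pr{Bit}_0$.

By induction on $t<2^l$, the canonical model contains the static facts at time $t$,
and its $\pr{Bit}$-facts spell $t$ in binary, least significant digit first. At
time $2^l-1$, neither $\pr{Low}$ nor $\pr{Go}$ is derived. So there are no
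auxiliary facts from time $2^l$ on. Each time $t\in[1,2^l]$ carries
$\mathfrak S_{t\bmod2}$, there are no other $\Sigma_0$-facts, and $\pr{End}$ holds
exactly at $2^l+1$.

For $n=2^\ell$ with $\ell\ge1$, the canonical models of $\D(\fA_0,\fA_1,\ell+1)$,
$\{\pr{End}(1)\}$ and $\D(\fB_0,\fB_1,\ell)$ are therefore interpretations $\I$,
$\mathcal G$ and $\J$ as required in Lemma~\ref{lem:red}.

\end{document}
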